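# The boundary local time of super-Brownian motion is an exact Hausdorff measure and a Minkowski content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $BZ_t$ be the boundary of the zero set of the density of one-dimensional super-Brownian motion, and let $L_t$ be Hughes's boundary local time. We prove that the exact Hausdorff gauge of $BZ_t$ is $r^{2-2\lambda_0}(\log\log 1/r)^{2\lambda_0-1}$. Both the resulting Hausdorff measure and the Minkowski content of $BZ_t$ are deterministic multiples of $L_t$. The approximations defining $L_t$ converge almost surely, without passing to a subsequence, and at a polynomial rate in every $L^p$. We also prove two conjectures of Hughes and Perkins: the density has no isolated zeros, and $L_t$ is carried by the boundary of the support.

## 1. Introduction

Let $X$ be one-dimensional super-Brownian motion with branching rate one. We write $P_\mu$ for its law started from a finite measure $\mu$, and $\mathbb N_y$ for its canonical measure. For $t>0$ let $X(t,\cdot)$ be its continuous density, and put
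$$Z_t=\{x:X(t,x)=0\},\qquad BZ_t=\partial Z_t,\qquad S_t=\operatorname{supp}X_t .$$
Let $F(y)=\mathbb N_y(X(1,0)>0)$ and $A=\frac12\partial_y^2-\frac y2\partial_y$. Let $-\lambda_0\in(-1,-\frac12)$ be the top eigenvalue of $A-F$, and set
$$\alpha=2-2\lambda_0,\qquad \beta=1-\alpha=2\lambda_0-1 .$$
Throughout, $t>0$ is fixed, and "a.s." means both $P_\mu$-a.s. and $\mathbb N_0$-a.e.

### Previous results

* Mueller, Mytnik and Perkins [MMP] proved that $\dim BZ_t\le\alpha$, with equality with positive probability.
* Hughes [H] proved that the measures $L^\lambda_t(dx)=\lambda^{2\lambda_0}X(t,x)e^{-\lambda X(t,x)}dx$ converge as $\lambda\to\infty$ to an atomless measure $L_t$ carried by $BZ_t$. The convergence holds in measure, in $L^2$ for bounded continuous test functions, and a.s. along a subsequence. He raised the problem of finding the exact Hausdorff gauge of $BZ_t$.
* Hughes and Perkins [HP] proved that $\dim BZ_t=\alpha$ a.s. on $\{X_t\ne0\}$, and that $\partial S_t\subset\operatorname{supp}L_t$. They conjectured that $L_t$ is carried by $\partial S_t$ and that $X(t,\cdot)$ has no isolated zeros.

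To my knowledge these are the best previous results on the geometry of $BZ_t$ and the convergence to $L_t$. Li and Sun [LS] recently used the same eigenvalue to disprove pathwise uniqueness for the SPDE satisfied by $X$.

### New results

For small $r$ let $\phi(r)=r^\alpha(\log\log 1/r)^{\beta}$, and let $\mathcal H^\phi$ be the associated Hausdorff measure.

**Theorem A (exact Hausdorff measure).** There is a universal constant $c_H\in(0,\infty)$ such that a.s.
$$\mathcal H^\phi(BZ_t\cap E)=c_H\,L_t(E)\qquad\text{for all Borel }E\subset\mathbb R .$$

Let $\mathcal C$ be the set of continuous, compactly supported $f:\mathbb R\to[0,\infty)$. Write $f^{x,a}(z)=a^{-1}f(x+az)$. We say that $f$ *hits* a set if $f$ is positive somewhere on it. With $I=[-1,1]$, define
$$\kappa(f)=\tfrac12\min_I f,\qquad \Xi_*(f)=e^{-\kappa(f)}1\{f\text{ hits }I\}.$$
A Borel map $\Xi:\mathcal C\to\mathbb R$ is *admissible* if it depends only on $f|_I$ and $|\Xi|\le\Xi_*$.

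**Theorem B (convergence and Minkowski content).**

(a) There is a universal $\eta>0$ with the following property. For each admissible $\Xi$ there is a constant $c_\Xi$ such that, for all $1\le p<\infty$, all $0<\varepsilon\le\sqrt t$ and all Borel $\chi$ with $|\chi|\le1$,
$$\Big\|\varepsilon^{-\beta}\int\chi(x)\,\Xi\big(X(t,\cdot)^{x,\varepsilon}\big)\,dx-c_\Xi L_t(\chi)\Big\|_{L^p}\le C\varepsilon^{\eta/p}$$
under $P_\mu$ and under $\mathbb N_0$. Here $C$ depends only on $p$, $t$ and $\mu(\mathbb R)$.

(b) There is a universal $c_M\in(0,\infty)$ such that a.s., in the weak topology, $L_t^\lambda\to L_t$ as $\lambda\to\infty$ and, as $\varepsilon\downarrow0$,
$$\varepsilon^{-\beta}1\{0<X(t,x)\le\varepsilon\}\,dx\to\frac{L_t}{\beta\,\Gamma(1+\beta)},\qquad \varepsilon^{-\beta}1\{\operatorname{dist}(x,BZ_t)<\varepsilon\}\,dx\to c_ML_t .$$

**Theorem C (the Hughes–Perkins conjectures).** A.s., $Z_t$ is the closure of its interior. Consequently $X(t,\cdot)$ has no isolated zeros, and $\operatorname{supp}L_t=BZ_t=\partial S_t$.

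**Method.** The gauge comes from a simple count. An interval of length $r$ containing $k$ clusters of size $r/k$ carries local time of order $k^\beta r^\alpha$. Section 5 shows that this much local time has a probability cost exponential in $k$. Summing over scales then selects $k\asymp\log\log 1/r$.

The Ornstein–Uhlenbeck change of variables comes from [MMP]. The density and covering scheme is classical [RT, TW]. Identifying a fractal measure through its conditional expectations is familiar from the natural parametrization of SLE [LSh]. For SLE, analogues of Theorems A and B(b) appear in [O, Z] and [LR]. No SLE result is used here.

## 2. Preliminaries

The constants $c,C\in(0,\infty)$ may change from line to line. We write $|\nu|$ for total mass, $p_r$ for the heat kernel, $m$ for the standard normal law, and $(\mathcal F_s)$ for the filtration of $X$. For $f\in\mathcal C$, let $D(f)$ be the diameter of its support and let $BZ(f)=\partial\{f=0\}$.

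Let $\mathbf n_{r,y}$ be the law of $X(r,\cdot)$ under $\mathbb N_y$, restricted to $\{X_r\neq0\}$. Put $\mathbf n=\mathbf n_{1,0}$. Under $\mathbf E_{R,y}$, let $W_s=B_{R-s}$, where $B$ is a Brownian motion started at $y$.

### Quoted facts

**(Q1) Clusters** [LG, P]. The measure $\mathbf n_{r,y}$ has mass $2/r$, and
$$\mathbf n_{r,y}[K(f^{x,a})]=a^{-2}\,\mathbf n_{r/a^2,(y-x)/a}[K].\tag{2.1}$$
Under $P_\nu$ we have $X(r,\cdot)=\sum_if_i$, where $\{f_i\}$ is a Poisson process of intensity $\int\nu(dy)\mathbf n_{r,y}$. Given $\mathcal F_{R-r}$, the function $f=X(R,\cdot)$ has this form with $\nu=X_{R-r}$. We call the $f_i$ its *clusters of age $r$*. Also $\mathbb N_0|X_s|=1$ and $\mathbb N_0|X_s|^2=s$.

By (2.1), it suffices to prove the theorems for $t=1$.

**(Q2) Palm formula** [DP, Section 4.1]. Let $U_sw(y)=\mathbb N_y[1-e^{-X_s(w)}]$. For bounded $\chi,w\ge0$,
$$\mathbb N_y\big[X_{R-r}(\chi)e^{-X_{R-r}(w)}\big]=\mathbf E_{R,y}\Big[\chi(W_r)\,e^{-\int_r^RU_{s-r}w(W_s)ds}\Big].$$

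**(Q3) Support** ([DIP, Theorem 3.3]; see [HP, Theorem 2.3]). For $M>2$ we have $\mathbf n(f\text{ hits }[-M,M]^c)\le CMe^{-M^2/2}$. Hence, with $\bar h(z)=e^{-z^2/3}$,
$$\mathbf n_{1,z}\big[e^{D(f)+2};\ f\text{ hits }I\big]\le C\bar h(z).\tag{2.2}$$

**(Q4) The function $F$** [MMP, Section 3 and Proposition 4.6]. We have $V_r(y):=\mathbf n_{r,y}(f(0)>0)=r^{-1}F(y/\sqrt r)$. The function $F$ is even and solves $F''+yF'+2F-F^2=0$, and $F(y)\asymp(1+|y|)e^{-y^2/2}$. Moreover,
$$\mathbf n_{r,y}[1-e^{-\lambda f(0)}]\ge V_r(y)-C\lambda^{-\beta}r^{-1-\beta/2}.$$

**(Q5) Spectrum** [MMP, Theorem 2.3]. The operator $A-F$ is self-adjoint on $L^2(m)$, with discrete spectrum $-\lambda_0>-\lambda_1\ge\cdots$. Its normalized top eigenfunction $\psi$ is positive, even and $C^2$.

**(Q6) Local time** [H, Theorems 1.1, 1.5(a) and 1.8]. In addition to the results recalled in Section 1,
$$\mathbb N_0[L_r(dx)]=G_r(x)\,dx,\qquad G_r(x)=c_0r^{-\lambda_0}p_r(x)\psi(x/\sqrt r),$$
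with $c_0>0$. We write $G=G_1$. Under $P_\nu$, if $L^i$ is the local time of the cluster $f_i$ and $f=\sum_i f_i$, then
$$L_r(dx)=\sum_i1\{(f-f_i)(x)=0\}\,L^i(dx).\tag{2.3}$$

**(Q7)** [HP, Theorem 1.3]. A.s., $\partial S_t\subset\operatorname{supp}L_t$.

We also use the Mecke formula for Poisson processes and the martingale problem for $X$.

### Basic tools

**Lemma 1.** We have $c\le\psi(y)\le C(1+y^2)$ and $(1+|y|)|F'(y)|\le C$.

*Proof.* For large $y$,
$$(e^{-y^2/2}\psi')'=2e^{-y^2/2}(F-\lambda_0)\psi<0 .$$
If $\psi'$ were negative at such a point, $\psi$ would eventually become negative. So $\psi$ is eventually nondecreasing, which gives the lower bound.

Let $k=y^2-1$, so that $Ak=-k$. On $(1,\infty)$ the function $e^{-y^2/2}k^2(\psi/k)'$ has derivative $2e^{-y^2/2}k\psi(F+1-\lambda_0)>0$. If this function were positive somewhere, then $\psi\ge cy^{-3}e^{y^2/2}$ for large $y$, contradicting $\psi\in L^2(m)$. So $\psi/k$ is nonincreasing, which gives the upper bound.

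Finally, $(F'+yF)'=F^2-F$. The decay of $F$ then gives $F'(y)=-yF(y)+\int_y^\infty(F-F^2)$. ∎

**Lemma 2 (spine formula).** Let $f_i$ be the clusters of age $r$ of $f=X(R,\cdot)$. For measurable $K\ge0$,
$$\mathbb N_y\sum_iK(f_i,f-f_i)=\mathbf E_{R,y}\int\mathbf n_{r,W_r}(df_0)\,K\Big(f_0,\sum_{(s,g)\in\Pi}g\Big).$$
Here, given $W$, the process $\Pi$ is Poisson with intensity $1_{(r,R)}(s)\,ds\,\mathbf n_{s,W_s}(dg)$.

*Proof.* It suffices to take $K(f_0,g)=K_0(f_0)e^{-\int wg}$. By the Mecke formula, the left side is
$$\mathbb N_y\big[X_{R-r}(\mathbf n_{r,\cdot}[K_0])\,e^{-X_{R-r}(U_rw)}\big].$$
Apply (Q2) and the identity $U_{s-r}U_r=U_s$. ∎

Define the Feynman–Kac operators
$$T_{r,R}h(y)=\mathbf E_{R,y}\Big[h(W_r)\,e^{-\int_r^RV_s(W_s)ds}\Big].$$
Under $\int dy\,\mathbf E_{R,y}$, the path $(W_s)_{r\le s\le R}$ is a forward Brownian motion with $W_r$ distributed according to Lebesgue measure. After weighting by $p_r(W_r)$, the process $Y_\tau=e^{-\tau/2}W_{e^\tau}$ is the stationary diffusion with generator $A$. Also $\int V_s(W_s)\,ds=\int F(Y_\tau)\,d\tau$.

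At age $r$, represent $h$ by $\hat h(z)=(h/p_r)(\sqrt r z)$. In these coordinates $T_{r,R}$ is the operator $e^{\log(R/r)(A-F)}$. Put
$$\|h\|_{(r)}=\|\hat h\|_{L^2(m)},\qquad b_r(h)=c_0^{-1}r^{\lambda_0}\langle\hat h,\psi\rangle_m .$$
Then $\|h\|_{L^1(dy)}\le\|h\|_{(r)}$, $T_{r,R}G_r=G_R$ and $b_R(T_{r,R}h)=b_r(h)$. By (Q5),
$$\|T_{r,R}h\|_{(R)}\le(r/R)^{\lambda_0}\|h\|_{(r)},\qquad \|T_{r,R}h-b_r(h)G_R\|_{(R)}\le(r/R)^{\lambda_1}\|h\|_{(r)}.\tag{2.4}$$

## 3. One-point estimates

Put
$$h_r(y)=\mathbf n_{r,y}(f\text{ hits }I),\qquad w_r(y)=\mathbf n_{r,y}[1-e^{-\kappa}],\qquad u_r^*(y)=\mathbf n_{r,y}[\Xi_*].$$
Then $w_r\le V_r\le h_r$ and $u^*_r=h_r-w_r$. The functional $\kappa$ is superadditive, and $\Xi_*$ is subadditive.

**Lemma 3.** (a) The function $w_1$ is bounded away from zero on compact sets.

(b) Let $w\ge0$ be bounded, with $\inf_Iw>0$. Then $U_{r-1}w\ge V_r-C_wr^{-1-\beta/2}$ for $r\ge1$. Likewise $w_r\ge V_r-Cr^{-1-\beta/2}$ for $r\geq1$.

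*Proof.* (a) By translation, it suffices to show that $\mathbf n(f>0\text{ on }[-M,M])>0$ for each $M$. Condition on $X_{1/2}$, assumed nonzero. Since $F>0$, each point has a neighbourhood $O$ such that the clusters of age $1/2$ that are positive throughout $O$ have positive intensity. Finitely many such neighbourhoods cover $[-M,M]$. With positive probability there is such a cluster for each of them.

(b) We may assume $r\ge2$. Let $a=\inf_Iw$. By Jensen's inequality,
$$1-e^{-\int wf}\ge\tfrac12\int_I(1-e^{-2af(z)})\,dz .$$
By Lemma 1, $|V_{r-1}(y-z)-V_r(y)|\le Cr^{-3/2}$ for $z\in I$. The first claim now follows from (Q4). Superadditivity of $\kappa$ over the clusters of age $1$ gives $w_r\ge U_{r-1}w_1$, which proves the second. ∎

**Lemma 4.** For $R\ge1$ and measurable $K\ge0$,
$$\mathbf n_{R,y}[\Xi_*K]\le C\,\mathbf E_{R,y}\Big[e^{-\int_1^RV_s(W_s)ds}\int_{\{f_0\text{ hits }I\}}\mathbf n_{1,W_1}(df_0)\,K\Big(f_0+\sum_{(s,g)\in\tilde\Pi}g\Big)\Big].\tag{3.1}$$
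Here, given $W$, the process $\tilde\Pi$ is Poisson with intensity $1_{(1,R)}(s)\,ds\,e^{-\kappa(g)}\mathbf n_{s,W_s}(dg)$. Moreover,
$$\|u_R^*\|_1\le\|u^*_R\|_{(R)}\le CR^{-\lambda_0},\qquad\|u_R^*\|_\infty\le CR^{-1-\beta/2}.\tag{3.2}$$

*Proof.* For the clusters of age $1$,
$$\Xi_*(f)\le\sum_i1\{f_i\text{ hits }I\}\,e^{-\kappa(f-f_i)}.$$
Apply Lemma 2 and use $e^{-\kappa(\sum g)}\le\prod e^{-\kappa(g)}$. Weighting $\Pi$ by this product turns it into $\tilde\Pi$ and produces the factor $e^{-\int_1^Rw_s(W_s)ds}$. By Lemma 3(b), this factor is at most $Ce^{-\int_1^RV_s(W_s)ds}$. This proves (3.1).

Taking $K=1$ gives $u_R^*\le CT_{1,R}\bar h$. Since $\|\bar h\|_{(1)}<\infty$, (2.4) gives the first bound in (3.2). For $R\ge2$, the second follows from $T_{1,R}\bar h\le p_{R/2}*T_{1,R/2}\bar h$ and $\lambda_0+\frac12=1+\frac\beta2$. For $R\le2$ it is trivial. ∎

**Lemma 5.** Let $\Xi$ be admissible and let $u_R(y)=\mathbf n_{R,y}[\Xi]$. Put $\eta_0=\min\{\beta/4,(\lambda_1-\lambda_0)/2\}$. There is a constant $c_\Xi$, with $|c_\Xi|\le C$, such that
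$$\|u_R-c_\Xi G_R\|_1\le CR^{-\lambda_0-\eta_0}\qquad(R\ge1).$$

*Proof.* Let $1\le r\le R$ and use the clusters of age $r$. Considering separately the cases where zero, one, or several clusters hit $I$, we get
$$\Big|\Xi(f)-\sum_i\Xi(f_i)1\{f-f_i\text{ does not hit }I\}\Big|\le\sum_i\Xi_*(f_i)\,\Xi_*(f-f_i).$$
Abbreviate $\int_r^Rh_s(W_s)ds$ to $\int h$, and similarly for $w$, $V$ and $u^*$. In Lemma 2, given $W$, the sum over $\Pi$ misses $I$ with probability $e^{-\int h}$. The conditional mean of $\Xi_*$ of that sum is at most $e^{-\int w}-e^{-\int h}$.

By Lemma 3(b) and (3.2),
$$0\le e^{-\int V}-e^{-\int h}\le e^{-\int w}-e^{-\int h}\le e^{-\int w}\textstyle\int u^*\le Cr^{-\beta/2}e^{-\int V}.$$
Therefore $|u_R-T_{r,R}u_r|\le Cr^{-\beta/2}T_{r,R}u_r^*$, and so
$$\|u_R-T_{r,R}u_r\|_{(R)}\le Cr^{-\beta/2}R^{-\lambda_0}.$$
It follows that $|b_R(u_R)-b_r(u_r)|\le Cr^{-\beta/2}$. Let $c_\Xi=\lim_r b_r(u_r)$. By (2.4),
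$$\|u_R-c_\Xi G_R\|_{(R)}\le CR^{-\lambda_0}\big(r^{-\beta/2}+(r/R)^{\lambda_1-\lambda_0}\big).$$
Take $r=\sqrt R$. ∎

Write $\xi_\varepsilon(f,x)=\varepsilon^{-\beta}\Xi(f^{x,\varepsilon})$ and $\ell_\varepsilon(f)(dx)=\xi_\varepsilon(f,x)\,dx$. When $\Xi=\Xi_*$ we write $\xi^*_\varepsilon$ and $\ell^*_\varepsilon$. Directly from the definitions,
$$\ell^*_\varepsilon(f)(x+aE)=a^\alpha\ell^*_{\varepsilon/a}(f^{x,a})(E),\qquad|\ell_\varepsilon^*(f)|\le\varepsilon^{-\beta}(D(f)+2).\tag{3.3}$$
Rescaling (3.2) and Lemma 5 by (2.1) gives, for $r\ge\varepsilon^2$,
$$\mathbf n_{r,y}[\xi^*_\varepsilon(f,x)]\le Cr^{-1-\beta/2},\qquad\mathbf n_{r,y}|\ell^*_\varepsilon|\le Cr^{-\lambda_0},\tag{3.4}$$
$$\int\big|\mathbf n_{r,y}[\xi_\varepsilon(f,x)]-c_\Xi G_r(x-y)\big|\,dx\le Cr^{-\lambda_0}(\varepsilon^2/r)^{\eta_0}.\tag{3.5}$$
If $x\in BZ(f)$, then $\Xi_*(f^{x,\varepsilon})=1$ for all $\varepsilon$. So (3.4) implies
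$$\mathbf n_{r,y}(x\in BZ(f))=0\qquad\text{for every fixed }x.\tag{3.6}$$

**Lemma 6.** There are $\theta_0>0$ and functions $K_\varepsilon\geq0$ with the following properties. They are bounded in $L^1(dx)$, and they converge in $L^1(dx)$ to a multiple of $G$ as $\varepsilon\to0$. For $0<\varepsilon\le1$ and $\delta\ge\varepsilon$,
$$\mathbf n\big[\xi^*_\varepsilon(f,x)\,\ell^*_\varepsilon([x-\delta,x+\delta])\big]\le C\delta^\alpha K_\varepsilon(x),\tag{3.7}$$
$$\mathbf n\big[e^{\theta_0|\ell^*_\varepsilon|}-1\big]\le1,\qquad\mathbf n\big[\xi_\varepsilon^*(f,x)\,e^{\theta_0|\ell_\varepsilon^*|}\big]\le CK_\varepsilon(x).\tag{3.8}$$

*Proof.* Let $R=\varepsilon^{-2}$ and $K_\varepsilon(x)=\varepsilon^{-2-\beta}(T_{1,R}\bar h)(-x/\varepsilon)$. The stated properties of $K_\varepsilon$ follow from (2.4). In both estimates we rescale by (2.1), apply (3.1), and use subadditivity of $\ell_1^*$. The contribution of $f_0$ is controlled by (2.2) and (3.3).

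For (3.7), take $K=\varepsilon^\alpha\ell^*_1([-d,d])$ with $d=\delta/\varepsilon$. Given $W$, the mean of $\sum_{\tilde\Pi}\ell_1^*(g)([-d,d])$ is at most
$$\int_1^\infty\min\{\|u_s^*\|_1,\,2d\|u_s^*\|_\infty\}\,ds\le Cd^\alpha,$$
by (3.2). This proves (3.7).

For (3.8), fix $\varepsilon_0>0$ and set
$$\Phi(\theta)=\sup_{\varepsilon_0\le\varepsilon\le1}\mathbf n\big[e^{\theta|\ell^*_\varepsilon|}-1\big].$$
By (Q3) and (3.3), $\Phi$ is finite. It is convex and continuous on $[0,\infty)$, with $\Phi(0)=0$.

For $\theta\le1$ and $\varepsilon\ge\varepsilon_0$, take $K=\exp(\theta\varepsilon^\alpha|\ell_1^*|)$. By the Poisson exponential formula, scaling and convexity, $\tilde\Pi$ contributes a factor of at most
$$\exp\int_1^R\Phi\big(\theta(s/R)^{\alpha/2}\big)\frac{ds}s\le e^{2\Phi(\theta)/\alpha}.$$
Hence
$$\mathbf n\big[\xi^*_\varepsilon(f,x)e^{\theta|\ell_\varepsilon^*|}\big]\le Ce^{2\Phi(\theta)/\alpha}K_\varepsilon(x).$$
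Integrate in $x$ and use $e^a-1\le ae^a$. This gives $\Phi(\theta)\le C'\theta e^{2\Phi(\theta)/\alpha}$, with $C'$ independent of $\varepsilon_0$. Choose $\theta_0\le1$ with $C'\theta_0e^{2/\alpha}<1$. Then $\Phi$ never equals $1$ on $[0,\theta_0]$, so $\Phi(\theta_0)<1$ by continuity. ∎

## 4. Proof of Theorem B

We use the admissible functionals
$$\Xi_0(f)=f(0)e^{-f(0)},\qquad\Xi_1(f)=\tfrac121\{0<f(0)\le1\},\qquad\Xi_2(f)=1\{BZ(f)\cap(-1,1)\ne\emptyset\}.$$
For $\Xi_0$ we have $\ell_\varepsilon=L^{1/\varepsilon}$. Write $L=L_1$, and fix a Borel function $\chi$ with $|\chi|\le1$.

**Step 1: conditional means.** For a finite sum $f=\sum f_i$ and admissible $\Xi$,
$$\Big|\Xi(f)-\sum_i\Xi(f_i)1\{(f-f_i)(0)=0\}\Big|\le2\sum_{i\ne j}\Xi_*(f_i)\Xi_*(f_j).$$
Indeed, the left side vanishes unless at least two summands hit $I$. In that case $|\Xi(f)|\le\Xi_*(f_i)\Xi_*(f_j)$ for any hitting pair. Also, if $(f-f_i)(0)=0$, then $\Xi_*(f_j)=1$ for every $j\neq i$ such that $f_j$ hits $I$.

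Let $f=X(r,\cdot)$ under $P_\nu$, with $\varepsilon^2\le r\le1$. The Mecke formula and (3.4) give
$$E_\nu\int\Big|\xi_\varepsilon(f,x)-\sum_i\xi_\varepsilon(f_i,x)1\{(f-f_i)(x)=0\}\Big|\,dx\le C|\nu|^2r^{-3}\varepsilon^\beta.\tag{4.1}$$

In the rest of Steps 1–3, we take $f=X(1,\cdot)$ and $r\le1/2$. Norms refer to the finite measure $\mathbb N_0(\,\cdot\,;X_{1/2}\ne0)$. Put
$$M_r(\chi)=\int\chi(x)\,(G_r*X_{1-r})(x)\,e^{-(V_r*X_{1-r})(x)}\,dx.$$
Apply (4.1) with $\nu=X_{1-r}$, then the Mecke formula and (3.5). This yields
$$\big\|\mathbb N_0[\ell_\varepsilon(f)(\chi)\mid\mathcal F_{1-r}]-c_\Xi M_r(\chi)\big\|_1\le Cr^{-3}\varepsilon^{2\eta_0}.\tag{4.2}$$

**Step 2: conditional variances.** Let $a=\eta_0/3$, $r\in[\varepsilon^a,2\varepsilon^a]$ and $\delta=r^{1/3}$. Take $\varepsilon$ small enough that $r\le 1/2$ and $\delta>4\varepsilon$.

Let $\tilde f$ be the sum of the clusters of age $r$ whose diameter is at most $\delta/2$. Put $\Delta=\varepsilon^{-\beta}(D(f)+2)1\{\tilde f\ne f\}$. By (Q3),
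$$\mathbb N_0(\tilde f\ne f)\le\mathbf n_{r,0}(D>\delta/2)\le Cr^{-1}e^{-cr^{-1/3}}.$$
The Cauchy–Schwarz inequality then gives $\|\Delta\|_2\le C\varepsilon$. Also $|\ell_\varepsilon(f)(\chi)-\ell_\varepsilon(\tilde f)(\chi)|\le2\Delta$.

Partition $\mathbb R$ into intervals $J$ of length $\delta$. For nonadjacent intervals, the variables $\ell_\varepsilon(\tilde f)(\chi1_J)$ depend on disjoint parts of the Poisson process. They are therefore independent given $\mathcal F_{1-r}$. So the mean conditional variance of $\ell_\varepsilon(\tilde f)(\chi)$ is at most
$$3\,\mathbb N_0\Big[\sum_J\ell_\varepsilon^*(f)(J)^2+\Delta^2\Big]\le C\delta^\alpha,$$
by (3.7). Together with (4.2), this gives a universal $\eta_1>0$ such that
$$\|\ell_\varepsilon(f)(\chi)-c_\Xi M_r(\chi)\|_1\le C\varepsilon^{\eta_1}\qquad(\varepsilon^a\le r\le2\varepsilon^a).\tag{4.3}$$

**Step 3: the limit.** By (3.5) and (Q6), $c_{\Xi_0}=1$. Hence (4.3) for $\Xi_0$ gives $\|M_r(\chi)-M_{r'}(\chi)\|_1\le Cr^{\eta_1/a}$ for $r'\in[r,2r]$. So $M_r(\chi)$ converges in $L^1$, at this rate, to a limit $M(\chi)$. By (4.3), $M(\chi)$ is also the $L^1$ limit of $L^\lambda(\chi)$.

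Hughes's theorem gives $M(\chi)=L(\chi)$ for continuous $\chi$. Both sides are linear in $\chi$, and both have $L^1$ norm at most $\int|\chi|G$. They therefore agree for all bounded Borel $\chi$. Thus
$$M_r(\chi)\to L(\chi)\text{ in }L^1,\qquad\mathbf n|\ell_\varepsilon(\chi)-c_\Xi L(\chi)|\le C\varepsilon^{\eta_1}.\tag{4.4}$$

**Step 4: proof of (a).** Under $P_\mu$, use (4.1) with $r=1$, together with (2.3). By the Mecke formula, we may apply (4.4) to each cluster $f_i$ with the test function $\chi1\{f-f_i=0\}$. This gives a polynomial rate in $L^1(P_\mu)$.

By (3.8) and subadditivity, $E_\mu e^{\theta_0|\ell_\varepsilon^*|}\le e^{|\mu|}$. By Fatou's lemma, $|L|$ satisfies the same exponential bounds as $|\ell^*_\varepsilon|$. So, under either measure, each moment of $Z=\ell_\varepsilon(\chi)-c_\Xi L(\chi)$ is bounded uniformly in $\varepsilon$. Part (a) follows from
$$\|Z\|_p^p\le\|Z\|_1^{1/2}\|Z\|_{2p-1}^{p-1/2}.$$

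**Step 5: proof of (b).** By (a) and the Borel–Cantelli lemma, we have a.s. convergence along $\varepsilon_n=n^{-2/\eta}$ for a countable convergence-determining family of nonnegative test functions. The three quantities
$$fe^{-f/\varepsilon},\qquad 1\{0<f\le\varepsilon\},\qquad 1\{\operatorname{dist}(\cdot,BZ(f))<\varepsilon\}$$
are monotone in $\varepsilon$, and $\varepsilon_{n+1}/\varepsilon_n\to1$. So all three limits exist along the full family. It remains to identify the constants.

Suppose $N(\varepsilon):=\operatorname{Leb}\{0<f\le\varepsilon\}$ satisfies $\varepsilon^{-\beta}N(\varepsilon)\to c'|L|$. By dominated convergence,
$$|L^\lambda|=\lambda^\beta\int_0^\infty(s-1)e^{-s}N(s/\lambda)\,ds\to c'\beta\,\Gamma(1+\beta)|L| .$$
This identifies $c'$.

Finally, (3.7) and Fatou's lemma give $\mathbf n\int L((x-\varepsilon,x+\varepsilon))^2dx\le C\varepsilon^{1+\alpha}$. By the Cauchy–Schwarz inequality,
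$$(2\varepsilon\,\mathbf n|L|)^2\le C\varepsilon^{1+\alpha}\,\mathbf n\big[\operatorname{Leb}\{\operatorname{dist}(\cdot,BZ(f))<\varepsilon\}\big].$$
Hence $c_M=c_{\Xi_2}>0$. ∎

## 5. Large values of the local time

Let $\mathcal C_0$ be the set of $f\in\mathcal C$ for which $\lambda^{2\lambda_0}fe^{-\lambda f}dx$ converges weakly as $\lambda\to\infty$. Let $L(f)$ be the limit, and set $L(f)=0$ for $f\notin\mathcal C_0$. By Theorem B, $L_t=L(X(t,\cdot))$ a.s. The following properties are deterministic:

* $L(f)(x+aE)=a^\alpha L(f^{x,a})(E)$.
* If $f,g\in\mathcal C_0$ agree on an open set, then $L(f)=L(g)$ on that set.
* If $f,g\in\mathcal C_0$ have disjoint supports, then $L(f+g)=L(f)+L(g)$.

By (3.8) and Fatou's lemma,
$$\mathbf n_{1,y}\big[L(dx)\,e^{\theta_0|L|}\big]\le CG(x-y)\,dx.\tag{5.1}$$

**Lemma 7.** (a) For every finite measure $\nu$ and every unit interval $J$,
$$\int_J(G*\nu)\,e^{-F*\nu}\,dx\le C .$$

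(b) If finitely many points $z_j$ lie in distinct cells of a partition of $\mathbb R$ into unit intervals, then $\sum_jF(z_j)\le C\max_jF(z_j)$.

*Proof.* (a) Take $J=[0,1]$. Split $\nu$ into its restrictions to $(-\infty,-2)$, $[-2,3]$ and $(3,\infty)$. The integral is subadditive in $\nu$, so we may treat the pieces separately.

For the middle piece, $G*\nu\le CF*\nu$ on $J$, so the integrand is bounded.

For the left piece, let $k(z)=ze^{-z^2/2}$. By Lemma 1 and (Q4), $G\le-Ck'$ and $F\ge ck$ on $[2,\infty)$. So the integral is at most
$$C\int_0^1-(k*\nu)'\,e^{-c\,k*\nu}\,dx\le C/c .$$
The right piece is symmetric.

(b) By (Q4), $F(b)\le CF(a)e^{-(b-a)}$ for $0\le a\le b$. Take $a=\min_j|z_j|$ and sum over $b=|z_j|$. ∎

**Proposition 8 (upper tail).** There is $C_1<\infty$ such that, for $0<r<1$ and integers $k\ge1$,
$$\mathbf n\int L(dx)\,1\big\{L([x-r,x+r))\ge C_1k^\beta r^\alpha\big\}\le Ce^{-k}.$$

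*Proof.* Put $I_x=[x-k,x+k)$. We first find $\theta\in(0,\theta_0]$ such that, for every finite $\nu$ and every $k$,
$$E_\nu\int L_1(dx)\,e^{\theta L_1(I_x)}\le C4^k\int(G*\nu)\,e^{-F*\nu/2}\,dx.\tag{5.2}$$

Let $\Lambda_i$ be the $i$th summand in (2.3), and let $e_i=e^{\theta_0|L(f_i)|}$. Then
$$\int L_1(dx)\,e^{\theta L_1(I_x)}\le\sum_{i_0}\int e_{i_0}\Lambda_{i_0}(dx_0)\prod_{i\ne i_0}\big(1+\theta e_i\Lambda_i(I_{x_0})\big).$$
Expand the product. A term of the expansion involves distinct indices $i_0,\dots,i_n$ and points $x_0,\dots,x_n$. Of the indicators in (2.3), keep only the requirement that all clusters outside this list vanish at $x_0,\dots,x_n$.

Write $\gamma=G*\nu$ and $v=F*\nu$. The multivariate Mecke formula and (5.1) bound the left side of (5.2) by
$$C\int dx_0\,\gamma(x_0)\sum_{n\ge0}\frac{(C\theta)^n}{n!}\int_{I_{x_0}^n}P_\nu\big(X(1,x_j)=0,\ 0\le j\le n\big)\prod_{j=1}^n\gamma(x_j)\,dx_j.\tag{5.3}$$

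Split $I_{x_0}$ into $2k$ unit intervals $J$. Let $n_J$ be the number of indices $j\ge1$ with $x_j\in J$. By Lemma 7(b), the probability in (5.3) is at most
$$\exp\Big(-\int\max_{0\le j\le n}F(x_j-y)\,\nu(dy)\Big)\le\exp\Big(-\frac{v(x_0)}2-c\sum_{J:\,n_J>0}\frac1{n_J}\sum_{j\ge1:\,x_j\in J}v(x_j)\Big).$$
Lemma 7(a), applied to $c\nu/n$, gives $\int_J\gamma e^{-cv/n}\le Cn$. Grouping terms by the numbers $(n_J)$, we find that the sum over $n$ in (5.3) is at most
$$e^{-v(x_0)/2}\prod_J\Big(1+\sum_{n\ge1}\frac{(C'\theta n)^n}{n!}\Big).$$
Since $n^n/n!\le e^n$, each factor is at most $2$ when $\theta$ is small. This proves (5.2).

Next let $R>1$, and apply (5.2) with $\nu=X_{R-1}$ under $\mathbb N_0$. By translation invariance, (Q2), and Lemma 3(b) with $w=F/2$,
$$\mathbf n_{R,0}\int L(dx)\,e^{\theta L(I_x)}\le C4^k\int T_{1,R}G(y)\,dy=C4^kR^{-\lambda_0}.$$
Take $R=(k/r)^2$ and rescale. The powers of $R$ cancel because $1-\alpha/2=\lambda_0$, leaving
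$$\mathbf n\int L(dx)\exp\big(\theta(k/r)^\alpha L([x-r,x+r))\big)\le C4^k.$$
Markov's inequality gives the claim with $C_1=3/\theta$. ∎

**Proposition 9 (matching lower bound).** For $\Lambda\ge1$, $R\in[1,4]$ and $|y|\le3$,
$$\mathbf n_{R,y}\big(\operatorname{supp}f\subset(0,1),\ |L(f)|\ge\Lambda\big)\ge\exp(-C\Lambda^{1/\beta}).$$

*Proof.* Let $E_j=\{f:\operatorname{supp}f\subset(0,1),\ |L(f)|\ge b2^{j\beta}\}$, with $b>0$ chosen below. Let $\pi_j$ be the infimum of $\mathbf n_{R,y}(E_j)$ over $R\in[1,4]$ and $|y|\le3$.

We have $\mathbf n|L|>0$, and supports are compact. By scaling, there are therefore $r_0\le1/16$ and $b>0$ such that $\mathbf n_{r_0,z}(E_0)\ge c$ for $z\in[\frac14,\frac34]$. In Lemma 2 with $r=r_0$, the process $\Pi$ is empty with probability $(r_0/R)^2$. It follows that $\pi_0>0$.

Now apply Lemma 2 with $r=1/4$ and
$$K(f_0,g)=1\{f_0^{0,1/2}\in E_j,\ g^{1/2,1/2}\in E_j\}.$$
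If $K(f_0,g)=1$, then $f_0$ is supported in $(0,\frac12)$ and $g$ is supported in $(\frac12,1)$. Moreover $f_0+g\in E_{j+1}$, since $2\cdot2^{-\alpha}=2^\beta$. At most one cluster can play the role of $f_0$. Hence $\sum_iK(f_i,f-f_i)\le1_{E_{j+1}}(f)$.

With probability at least $c$, we have $|W_s|\le1$ for all $s\in[\frac14,\frac12]$. On this event, (2.1) shows that the eligible $f_0$ have mass at least $4\pi_j$, and that the eligible pairs $(s,g)$ have intensity at least $\pi_j$. The total intensity of $\Pi$ is at most $2\log16$. So, with probability at least $c\pi_j$, the process $\Pi$ has exactly one point and that point is eligible.

Thus $\pi_{j+1}\ge c\pi_j^2$, and so $\pi_j\ge e^{-C2^j}$. Choose the least $j\ge0$ with $b2^{j\beta}\ge\Lambda$. ∎

## 6. Proof of Theorem A

### Boundary points without a large scale

Put $\Lambda_n=(a_0\log n)^\beta$. Choose $a_0>0$ so small that, for large $n$, the lower bound in Proposition 9 with $\Lambda=\Lambda_n$ is at least $n^{-1/2}$.

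In this subsection $R=4^{3n}$, and the indices $j,k$ range over $\{n,\dots,2n-1\}$. Put $A_k=(2^k,2^{k+1})$ and
$$\mathcal B_n=\{f\in\mathcal C_0:\ L(f)(A_k)<\Lambda_n2^{k\alpha}\text{ for all }k\}.$$

**Lemma 10.** For large $n$,
$$\int\mathbf n_{R,y}[\Xi_*;\mathcal B_n]\,dy\le CR^{-\lambda_0}n^{-1/2}.$$

*Proof.* **Step 1: reduction.** Apply (3.1) with $K=1_{\mathcal B_n}$. Call $(s,g)\in\tilde\Pi$ *$k$-special* if
$$4^k\le s<4^{k+1},\qquad\operatorname{supp}g\subset A_k,\qquad|L(g)|\ge\Lambda_n2^{k\alpha}.$$
Call $k$ *successful* if exactly one point of $\tilde\Pi$ hits $A_k$ and that point is $k$-special. Let $q(W)$ be the conditional probability, given $W$, that no $k$ is successful.

If $f_0$ hits $I$ and $D(f_0)<2^n-1$, then $f_0$ misses every $A_k$. If in addition some $k$ is successful, then $f_0+\sum g\notin\mathcal B_n$, by locality of $L$. By (2.2), the integral in the lemma is therefore at most
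$$C\int dy\,\mathbf E_{R,y}\Big[\bar h(W_1)\,e^{-\int_1^RV_s(W_s)ds}\big(e^{-2^n}+q(W)\big)\Big].\tag{6.1}$$

Let $S=\log R$. Let $\mathbf Q$ be the law of $(Y_\tau)_{0\le\tau\le S}$ whose density with respect to the stationary Ornstein–Uhlenbeck law is
$$R^{\lambda_0}\psi(Y_0)\psi(Y_S)\,e^{-\int_0^SF(Y_\tau)d\tau}.$$
By (Q5), under $\mathbf Q$ the process $Y$ is stationary and Markov, with marginal $\psi^2m$ and spectral gap $\lambda_1-\lambda_0$. Expression (6.1) equals
$$CR^{-\lambda_0}\,\mathbf Q\Big[\frac{\bar h}{p_1\psi}(Y_0)\,\frac{e^{-2^n}+q(W)}{\psi(Y_S)}\Big].$$
We have $\psi\ge c$, $\|\bar h\|_{(1)}<\infty$ and $q\le1$. By the Cauchy–Schwarz inequality, it suffices to prove that $\mathbf Q[q]\le C/n$.

**Step 2: interaction between scales.** Let $m_{jk}$ be the intensity, given $W$, of the points of $\tilde\Pi$ that hit both $A_j$ and $A_k$. Put $\omega_k(s)=\min\{s/4^k,4^k/s\}^{\beta/2}$. We claim that, for $s\ge1$,
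$$\mathbf n_{s,y}\big[e^{-\kappa(g)};\ g\text{ hits }A_k\big]\le Cs^{-1}(1+|y|/\sqrt s)\,\omega_k(s).\tag{6.2}$$

Let $a=2^{k+1}$. For $s\ge a^2$, enlarge $A_k$ to $[-a,a]$. The left side of (6.2) is then at most
$$a^{-2}h_{s/a^2}(y/a)-w_s(y)=a^{-2}(h_{s/a^2}-V_{s/a^2})(y/a)+(V_s-w_s)(y),$$
and (3.2) gives the claim. For $s\le a^2$, use Markov's inequality together with the bound
$$\mathbf n_{s,y}\big[\max\{|x|:x\in\operatorname{supp}g\}\big]\le Cs^{-1}(|y|+\sqrt s),$$
which follows from (Q3). This proves (6.2).

Since $\sum_{j,k}\min\{\omega_j,\omega_k\}\le(\sum_k\omega_k^{1/2})^2\le C$, we obtain
$$\sum_{j,k}m_{jk}\le C\int_0^S(1+|Y_\tau|)\,d\tau.\tag{6.3}$$

**Step 3: many scales are unobstructed.** Put
$$\tau_k=\int_{k\log4}^{(k+1)\log4}1\{|Y_\tau|\le1\}\,d\tau\le\log4 .$$
By the spectral gap and Lemma 1, both $\sum_k\tau_k$ and the integral in (6.3) have $\mathbf Q$-variance $O(n)$. Their means are positive constants times $n$. So, outside an event of $\mathbf Q$-probability $C/n$,
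$$\sum_k\tau_k\ge cn,\qquad\sum_{j,k}m_{jk}\le Cn.\tag{6.4}$$

Fix $W$ satisfying (6.4). Let $O_k$ be the event that no point of $\tilde\Pi$ hits $A_k$, and let $N=\sum_k\tau_k1_{O_k}$. By Jensen's inequality, the conditional mean of $N$ satisfies $\sum_k\tau_ke^{-m_{kk}}\ge cn$. Also
$$\operatorname{Cov}(1_{O_j},1_{O_k})=P(O_j\cap O_k)(1-e^{-m_{jk}})\le m_{jk},$$
so $\operatorname{Var}N\le Cn$. Thus $N\ge cn$ except with conditional probability $C/n$.

**Step 4: one unobstructed scale succeeds.** Let $\sigma_k$ be the intensity of $k$-special points. Rescaling by $2^k$ and translating, Proposition 9 and (2.1) give
$$\tau_kn^{-1/2}\le\sigma_k\le2\log4 .$$

Let $O_k'\supset O_k$ be the event that no non-special point hits $A_k$. Put $N'=\sum_k\tau_k1_{O'_k}$, so that $N'\ge N$. Condition on the non-special points. The numbers of $k$-special points are then independent Poisson variables, and a $j$-special point cannot hit $A_k$ when $j\ne k$.

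So the indices $k$ for which $O'_k$ holds are successful independently, with probabilities $\sigma_ke^{-\sigma_k}\ge\tau_kn^{-1/2}/16$. The probability that none is successful is at most $\exp(-N'n^{-1/2}/16)$. Hence $q(W)\le C/n+e^{-c\sqrt n}$ whenever (6.4) holds. This gives $\mathbf Q[q]\le C/n$. ∎

### Comparison of the two measures

Put $H(f)=\mathcal H^\phi(BZ(f)\cap\cdot)$. This depends measurably on $f$. Indeed, $f\mapsto BZ(f)$ is Borel, and on compact sets $\mathcal H^\phi$ is an increasing limit of upper semicontinuous functions. We show that
$$cL\le H\le CL\qquad\mathbf n\text{-a.e.}\tag{6.5}$$

*Lower bound.* Apply Proposition 8 with $r=2^{-j}$ and $k=\lceil2\log j\rceil$, for $j\ge2$. By the Borel–Cantelli lemma, for $\mathbf n$-a.e. $f$ and $L$-a.e. $x$,
$$\limsup_{r\downarrow0}L([x-r,x+r])/\phi(r)\le C .$$
Since $L$ is carried by $BZ(f)$, the mass distribution principle [RT] gives $H\ge cL$.

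*Upper bound.* Let $\varepsilon=2^{-3n}$. Call $x\in BZ(f)$ *$n$-good* if
$$L([x-\rho,x+\rho])\ge\Lambda_n(\rho/4)^\alpha\quad\text{for some }\rho=2^{k+2}\varepsilon\text{ with }n\le k<2n .$$
For these radii, $\rho\le2^{1-n}$ and $\log\log(1/\rho)\asymp\log n$. So the displayed inequality implies $\phi(10\rho)\le CL([x-\rho,x+\rho])$.

Let $E$ be compact. By the $5r$-covering lemma, the $n$-good points of $E$ can be covered by intervals of length at most $20\cdot2^{-n}$ whose $\phi$-sum is at most
$$CL\{x:\operatorname{dist}(x,E)\le2^{1-n}\}.$$

Now suppose that $x\in BZ(f)$ is not $n$-good and that $|x'-x|<\varepsilon$. Then $\Xi_*(f^{x',\varepsilon})=1$ and $f^{x',\varepsilon}\in\mathcal B_n$. Taking a maximal $2\varepsilon$-separated set, we can cover all such $x$ by at most
$$N_n=(2\varepsilon)^{-1}\int\Xi_*(f^{x',\varepsilon})\,1\{f^{x',\varepsilon}\in\mathcal B_n\}\,dx'$$
intervals of length $4\varepsilon$. By (2.1) and Lemma 10, $\mathbf n[N_n]\le C\varepsilon^{-\alpha}n^{-1/2}$. Therefore
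$$\mathbf n[N_n\phi(4\varepsilon)]\le C(\log n)^\beta n^{-1/2}\to0 .$$

Pass to a subsequence along which $N_n\phi(4\varepsilon)\to0$ a.e. We obtain $H(E)\le CL(E)$ simultaneously for all compact $E$. Regularity of finite Borel measures completes the proof of (6.5).

### The ratio is a deterministic constant

Since $\phi(ar)/\phi(r)\to a^\alpha$ as $r\to0$, the functional $H$ scales exactly as $L$ does. By (6.5) and reflection symmetry,
$$\mathbf n_{r,y}[H(dx)]=\gamma_r(x-y)\,dx,\qquad\gamma_r(z)=r^{-\lambda_0-1/2}\gamma_1(z/\sqrt r),$$
where $\gamma_1$ is even and $cG\le\gamma_1\le CG$.

For any finite sum $f=\sum f_i$,
$$BZ(f)=\bigcup_i\big(BZ(f_i)\cap\{f-f_i=0\}\big).$$
For Poisson clusters, (3.6) and the Mecke formula show that $H(f_i)(BZ(f_j))=0$ a.s. when $i\ne j$. Hence
$$H(f)(dx)=\sum_i1\{(f-f_i)(x)=0\}\,H(f_i)(dx).\tag{6.6}$$

Lemma 2 applied to (6.6) gives $\gamma_R=T_{1,R}\gamma_1$ a.e. Put $c_H=b_1(\gamma_1)\in(0,\infty)$. By scaling and (2.4),
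$$R^{-\lambda_0}\|\gamma_1-c_HG\|_{(1)}=\|\gamma_R-c_HG_R\|_{(R)}\le CR^{-\lambda_1}.$$
Letting $R\to\infty$ gives $\gamma_1=c_HG$.

Now (6.6) and the Mecke formula give, for bounded continuous $\chi$,
$$\mathbb N_0[H(\chi)\mid\mathcal F_{1-r}]=c_HM_r(\chi).$$
Let $r\downarrow0$. By path continuity, $X_1$ is measurable with respect to $\sigma(X_s:s<1)$. So the left side tends to $H(\chi)$ in $L^1$. By (4.4), the right side tends to $c_HL(\chi)$. A countable determining family of test functions gives $H=c_HL$ under $\mathbb N_0$.

Finally, (2.3) and (6.6) transfer this identity to $P_\mu$. ∎

## 7. Proof of Theorem C

It suffices to work under $P_\mu$, because $\mathbf n$ is absolutely continuous with respect to the law of $X(1,\cdot)$ under $P_{\delta_0}$. Write $f=X(1,\cdot)$.

**A supermartingale.** Let $\mathcal Dg=\frac12g''+\frac y2g'+g$, and take the sign-changing function
$$g(y)=b\big(e^{-y^2/2}-\tfrac1{20}e^{-y^2/4}\big),\qquad 0<b\le\tfrac1{80}.$$
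We have $g\le b$ everywhere and $g\le0$ outside $[-4,4]$. By Lemma 3(a), we can choose $b$ so that $g\le w_1$.

Considering $y^2\le8$ and $y^2\ge8$ separately,
$$\mathcal Dg=be^{-y^2/4}\Big(\tfrac12e^{-y^2/4}+\frac{y^2-6}{160}\Big)\ge\frac b{80}e^{-y^2/4}.$$
Also $g^2/2\le be^{-y^2/4}/160$. So $\mathcal Dg-g^2/2\ge\zeta F$ for some $\zeta>0$.

Fix $q\in\mathbb R$ and put $g_r(y)=r^{-1}g((y-q)/\sqrt r)$. Then
$$-\partial_rg_r+\tfrac12g_r''-\tfrac12g_r^2\ge\zeta r^{-1}V_r(\cdot-q).$$
By the martingale problem for $X$ and Itô's formula,
$$\mathcal M_s=\exp\Big(-X_s(g_{1-s})+\zeta\int_{1-s}^1(V_r*X_{1-r})(q)\,\frac{dr}r\Big),\qquad0\le s<1,$$
is a nonnegative local supermartingale. Thus $E_\mu\mathcal M_s\le\mathcal M_0\le e^{|\mu|}$.

If $f$ has a zero in $[q-\varepsilon,q+\varepsilon]$, then no cluster of age $\varepsilon^2$ is positive throughout that interval. We have $g(y)\le w_1(y)\le\mathbf n_{1,y}(\kappa>0)$. So (Q1) gives
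$$P_\mu\big(f\text{ has a zero in }[q-\varepsilon,q+\varepsilon]\mid\mathcal F_{1-\varepsilon^2}\big)\le e^{-X_{1-\varepsilon^2}(g_{\varepsilon^2})}.\tag{7.1}$$

**Every zero is a limit of rational zeros.** Let $J$ be a bounded open interval with rational endpoints. Let $\Omega_J$ be the event that $f>0$ on $J\cap\mathbb Q$. For $q\in J\cap\mathbb Q$,
$$e^{-(V_r*X_{1-r})(q)}=P_\mu(f(q)=0\mid\mathcal F_{1-r})\le P_\mu(\Omega_J^c\mid\mathcal F_{1-r}).$$
By martingale convergence, the right side tends to $0$ a.s. on $\Omega_J$ as $r\downarrow0$ through the rationals. The left side is continuous in $r$. So, up to a null set, $\Omega_J$ is contained in the union over rational $r_0\in(0,1)$ of the events
$$\Gamma(r_0)=\{(V_r*X_{1-r})(q)\ge1/\zeta\ \text{ for all }q\in J\cap\mathbb Q,\ 0<r\le r_0\}.$$

Fix $q\in J\cap\mathbb Q$ and $\varepsilon^2<r_0$. Then $\Gamma(r_0)$ is contained in the $\mathcal F_{1-\varepsilon^2}$-measurable event
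$$\Big\{\zeta\int_{\varepsilon^2}^1(V_r*X_{1-r})(q)\,\frac{dr}r\ge\log(r_0/\varepsilon^2)\Big\}.$$
By (7.1),
$$P_\mu\big(\Gamma(r_0),\ f\text{ has a zero in }[q-\varepsilon,q+\varepsilon]\big)\le\frac{\varepsilon^2}{r_0}E_\mu\mathcal M_{1-\varepsilon^2}\le\frac{e^{|\mu|}\varepsilon^2}{r_0}.$$
Cover $J$ by $O(1/\varepsilon)$ such intervals and let $\varepsilon\to0$. We conclude that $f>0$ throughout $J$, a.s. on $\Omega_J$. There are only countably many intervals $J$. Hence a.s. every neighbourhood of every zero contains a rational zero.

**Conclusion.** By (3.6), a.s. no rational number lies in $BZ_1$. So every rational zero is an interior point of $Z_1$, and $Z_1$ is the closure of its interior. In particular, there are no isolated zeros.

Each $x\in BZ_1$ lies in $S_1$. It also lies in the closure of $\operatorname{int}Z_1=\mathbb R\setminus S_1$. Hence $BZ_1\subset\partial S_1$. Together with (Q7) and Hughes's theorem, this gives
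$$BZ_1\subset\partial S_1\subset\operatorname{supp}L_1\subset BZ_1 .\qquad∎$$

## References

Theorem numbers for [H] and [HP] refer to the arXiv versions.

[DIP] D. Dawson, I. Iscoe, E. Perkins, Super-Brownian motion: path properties and hitting probabilities. *Probab. Theory Related Fields* 83 (1989).

[DP] D. Dawson, E. Perkins, *Historical Processes*. Mem. Amer. Math. Soc. 93 (1991).

[H] T. Hughes, A boundary local time for one-dimensional super-Brownian motion and applications. *Electron. J. Probab.* 24 (2019); arXiv:1804.08687.

[HP] T. Hughes, E. Perkins, On the boundary of the zero set of super-Brownian motion and its local time. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019); arXiv:1802.03681.

[LG] J.-F. Le Gall, *Spatial Branching Processes, Random Snakes and Partial Differential Equations*. Birkhäuser, 1999.

[LR] G. Lawler, M. Rezaei, Minkowski content and natural parameterization for the Schramm–Loewner evolution. *Ann. Probab.* 43 (2015).

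[LSh] G. Lawler, S. Sheffield, A natural parametrization for the Schramm–Loewner evolution. *Ann. Probab.* 39 (2011).

[LS] P.-S. Li, Z. Sun, Pathwise nonuniqueness among nonnegative solutions to the density SPDE of super-Brownian motion. arXiv:2612.17220.

[MMP] C. Mueller, L. Mytnik, E. Perkins, On the boundary of the support of super-Brownian motion. *Ann. Probab.* 45 (2017); arXiv:1512.08610.

[O] OpenAI, An explicit exact Hausdorff gauge for SLE. Preprint, 2026.

[P] E. Perkins, Dawson–Watanabe superprocesses and measure-valued diffusions. Lecture Notes in Math. 1781, Springer, 2002.

[RT] C. A. Rogers, S. J. Taylor, Functions continuous and singular with respect to a Hausdorff measure. *Mathematika* 8 (1961).

[TW] S. J. Taylor, J. G. Wendel, The exact Hausdorff measure of the zero set of a stable process. *Z. Wahrsch. Verw. Gebiete* 6 (1966).

[Z] D. Zhan, An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066.
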